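\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ep}{\mathcal{E}^p}
\newcommand{\dt}{\,\mathrm{d}t}

\begin{document}

\title[The metric $d_p$ with prescribed singularities]{A short proof that $d_p$ is a complete metric on potentials with prescribed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a big class $[\theta]$ on a compact unibranch K\"ahler space $X$ and a model potential $\phi$ of positive mass. We give a short proof of Xia's theorem that $(\mathcal{E}^p(X,\theta;[\phi]),d_p,\land)$ is a $p$-strict locally complete rooftop metric space for all $p\geq 1$. The proof writes $d_p^p$ as an integral of Monge--Amp\`ere energies of rooftop envelopes. It also shows that the space is complete, without the extra hypothesis in Xia's completeness theorem.
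\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
For a K\"ahler class, Darvas \cite{Dar15,Dar17} made the finite energy space $\Ep$ into a complete metric space, starting from Chen's geodesics \cite{Che00}. There are three kinds of extensions to degenerate settings.
\begin{enumerate}
\item For $p=1$, the distance is expressed by the Monge--Amp\`ere energy. This covers big classes \cite{DDNL18b} and prescribed singularities \cite{Tru22}.
\item For general $p$, one can approximate. Di Nezza--Lu \cite{DNL20} pass from K\"ahler classes to big and nef ones. From there Gupta \cite{Gup25} reaches analytic singularity types, and then the minimal singularity type of a big class.
\item Xia \cite{Xia19} defines $d_p$ through chains of potentials, for every $p$ and every model potential of positive mass.
\end{enumerate}
The third construction is the most general. Its triangle inequality is derived from a delicate estimate for maxima of chains and from a reduction of non-monotone chains. Its completeness is obtained only under an additional inequality.

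Our purpose is to show that all the metric properties of Xia's $d_p$ can be read off from the curve of envelopes $t\mapsto (u+t)\land v$.

\subsection{Main results}
Let $X$ be a connected compact unibranch K\"ahler space of dimension $n$. Let $\theta$ be a smooth real $(1,1)$-form with smooth local potentials, whose class is big. We write $u\land v$ for the largest $\theta$-psh function below $u$ and $v$, when there is one, and $V_\theta$ for the largest non-positive $\theta$-psh function. Fix a model potential $\phi$, that is, $\phi=\sup^*_{C>0}\,(\phi+C)\land V_\theta$, and assume $V\coloneqq\int_X\theta_\phi^n>0$. For $1\leq p<\infty$, put
\[
\begin{aligned}
\E&\coloneqq\Big\{u\in\PSH(X,\theta): u\leq\phi+C\text{ for some }C,\ \int_X\theta_u^n=V\Big\},\\
\Ep=\Ep(X,\theta;[\phi])&\coloneqq\Big\{u\in\E:\int_X|\phi-u|^p\,\theta_u^n<\infty\Big\}.
\end{aligned}
\]
For $u\leq v$ in $\E$, put
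\[
F_p(u,v)\coloneqq\int_X(v-u)^p\,\theta_u^n,\qquad G_p(u,v)\coloneqq\int_X(v-u)^p\,\theta_v^n.
\]

We recall the definition of $d_p$ from \cite[Section~6]{Xia19}. A \emph{chain} from $u$ to $v$ is a finite sequence $u=\psi_0\leq\dots\leq\psi_N=v$ in $\Ep$. Its \emph{length} is $\sum_jF_p(\psi_j,\psi_{j+1})^{1/p}$, and its \emph{mesh} is $\max_jF_p(\psi_j,\psi_{j+1})$. For $u\leq v$, the number $d_p(u,v)$ is the limit as $\eta\to0+$ of the infimum of the lengths of chains from $u$ to $v$ with mesh less than $\eta$. For arbitrary $u,v\in\Ep$, one sets
\begin{equation}\label{eq:pyth}
d_p(u,v)^p\coloneqq d_p(u\land v,u)^p+d_p(u\land v,v)^p.
\end{equation}

\begin{theorem}\label{thm:main}
For every $p\in[1,\infty)$, the set $\Ep$ is stable under $\land$, and $d_p$ is a metric on $\Ep$ satisfying \eqref{eq:pyth} and
\begin{equation}\label{eq:roof}
d_p(u\land w,v\land w)\leq d_p(u,v),\qquad u,v,w\in\Ep.
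\end{equation}
The space $(\Ep,d_p)$ is complete, and so is $\{v\in\Ep:v\geq u\}$ for each $u\in\Ep$.
\end{theorem}

In the language of \cite{Xia19}, $(\Ep,d_p,\land)$ is a $p$-strict rooftop metric space which is both locally complete and complete. Completeness is obtained in \cite[Section~6.4]{Xia19} under the hypothesis $G_p\leq d_p^p$. Our proof shows that this hypothesis always holds, and it gives a closed formula in terms of the Monge--Amp\`ere energy $E$ relative to $\phi$.

\begin{theorem}\label{thm:formula}
Let $u,v\in\Ep$. If $u\leq v$, then $G_p(u,v)\leq d_p(u,v)^p\leq F_p(u,v)$. If $p>1$, then for arbitrary $u,v$,
\[
d_p(u,v)^p=p(p-1)\int_0^\infty t^{p-2}\Big(E(u)+E(v)-E\big((u+t)\land v\big)-E\big(u\land(v+t)\big)\Big)\dt.
\]
\end{theorem}

The proof begins with an explicit one-sided distance $\delta_p$. Its triangle inequality follows from the case $p=1$ by a change of variable. A single application of the comparison principle then produces chains of length close to $\delta_p$, which identifies $d_p$. Completeness passes from $p=1$ to all $p$ by Fatou's lemma.

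We use no result of \cite{Xia19} and no previously constructed metric, even for $p=1$ or for K\"ahler classes. We solve no Monge--Amp\`ere equation, and the class $[\theta]$ and the potential $\phi$ are never approximated. The origins of the ideas are discussed in Section~\ref{subsec:lit}.

\subsection{Structure of the paper}
Section~\ref{sec:pps} states the standard pluripotential theory that we use. Section~\ref{sec:delta} studies $\delta_p$. Section~\ref{sec:metric} proves the two theorems.

\subsection{Conventions}
The measure $\theta_u^n$ is the non-pluripolar Monge--Amp\`ere measure of $u$. Statements about differences of potentials are understood outside a pluripolar set. Monotonicity is meant in the weak sense, and $u\lor v=\max\{u,v\}$.

Connectedness of $X$ is only a convenience. If there are several components, $\phi$ must have positive mass on each of them for $d_p$ to separate points. The proofs then apply as written, with the arguments involving $\sup_X$ carried out on each component.

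\section{Potentials with prescribed singularities}\label{sec:pps}

Everything in this section is known.

\subsection{Reduction to a manifold}
Psh functions and their Monge--Amp\`ere measures depend only on the reduced space, so we take $X$ reduced. Choose a projective resolution $\pi:Y\to X$ which is an isomorphism over $X_{\mathrm{reg}}$. Then $Y$ is a connected compact K\"ahler manifold and $[\pi^*\theta]$ is big.

Since $X$ is locally irreducible, a psh function on the regular part of an open set $U\subseteq X$ extends to a psh function on $U$ as soon as it is locally bounded above on $U$ (\cite[Th\'eor\`eme~1.7]{Dem85}, \cite{FN80}). Two quasi-psh functions on $Y$ that agree almost everywhere are equal. Hence $\pi^*:\PSH(X,\theta)\to\PSH(Y,\pi^*\theta)$ is an isomorphism of ordered sets, commuting with the addition of constants. It therefore respects $\land$ and model potentials. It also respects Monge--Amp\`ere measures, since these do not charge $X\setminus X_{\mathrm{reg}}$ or its preimage. Thus all the objects in our theorems are unchanged by pull-back. From now on, $X$ is a compact K\"ahler manifold.

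\subsection{Basic properties}
Non-pluripolar products are positive and multilinear, and they do not charge pluripolar sets. They are local in the plurifine topology, in which the sets $\{u<v\}$ are open \cite[Section~1]{BEGZ10}. Quasi-psh functions are quasi-continuous, their monotone convergence almost everywhere implies convergence in capacity, and $\{u\in\PSH(X,\theta):\sup_Xu=0\}$ is compact in $L^1$ \cite{GZ17}. We need three further facts.

\begin{enumerate}
\item[(P1)] \emph{Comparison and domination} \cite[Corollary~3.16, Proposition~3.11]{DDNL18a}. For $u,v\in\E$, we have $\theta_v^n(\{u<v\})\leq\theta_u^n(\{u<v\})$. If the right-hand side is zero, then $v\leq u$.

\item[(P2)] \emph{Envelopes} \cite[Lemma~3.7]{DDNL18a}. If $u,v\in\PSH(X,\theta)$ and $P=u\land v$ exists, then $\theta_P^n\leq\mathbf 1_{\{P=u\}}\theta_u^n+\mathbf 1_{\{P=v\}}\theta_v^n$. We use this in the form
\[
\mathbf 1_{\{P<v\}}\,\theta_P^n\leq\mathbf 1_{\{P=u<v\}}\,\theta_u^n.
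\]

\item[(P3)] \emph{Convergence} \cite[Theorem~2.6]{DDNL23}. Suppose that $v_j,v\in\E$ and $v_j\to v$ in capacity. If $\chi_j\geq0$ are uniformly bounded quasi-continuous functions tending to $0$ in capacity, then $\int_X\chi_j\,\theta_{v_j}^n\to0$.
\end{enumerate}

\subsection{The energy functional}
When $u$ is $\theta$-psh and $u-\phi$ is bounded, let
\[
E(u)\coloneqq\frac1{n+1}\sum_{j=0}^n\int_X(u-\phi)\,\theta_u^j\wedge\theta_\phi^{n-j}.
\]
For any $\theta$-psh function $u\leq\phi+C$, let $E(u)\coloneqq\lim_{k\to\infty}E(u\lor(\phi-k))$. By \cite[Section~5.1]{DDNL23}, the functional $E$ is increasing, continuous along decreasing sequences, and finite exactly on $\E^1$. Moreover, $E(u+c)=E(u)+cV$ for $c\in\mathbb R$, and
\begin{equation}\label{eq:E}
\int_X(v-u)\,\theta_v^n\leq E(v)-E(u)\leq\int_X(v-u)\,\theta_u^n
\end{equation}
whenever $u-\phi$ and $v-\phi$ are bounded. In particular, a $\theta$-psh function lying between two elements of $\E^1$ belongs to $\E^1$.

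Since $\phi$ is a model potential, each $u\in\E^1$ satisfies $u\leq\phi+\sup_Xu$, and so $E(u)\leq V\sup_Xu$. A decreasing sequence of bounded energy therefore cannot tend to $-\infty$ identically, which gives:
\begin{enumerate}
\item[(P4)] If $u_j\in\E^1$ decreases and $E(u_j)$ is bounded, then $u=\lim_ju_j\in\E^1$ and $E(u_j)\to E(u)$.
\end{enumerate}

The next lemma appears in \cite[Section~2.2]{Tru22} for K\"ahler $\theta$. We include the truncation argument.

\begin{lemma}\label{lma:E1}
Let $u,v\in\E^1$. If $u\leq v$, then \eqref{eq:E} holds. In general, $u\land v$ exists and lies in $\E^1$.
\end{lemma}
\begin{proof}
After subtracting a constant, $u,v\leq\phi$. Put $u_k=u\lor(\phi-k)$ and $v_k=v\lor(\phi-k)$. The measures $\theta_{u_k}^n$ and $\theta_u^n$ have the same mass and agree on $\{u>\phi-k\}$. Since $u\in\E^1$, it follows that
\[
\epsilon_k\coloneqq k\,\theta_{u_k}^n(\{u\leq\phi-k\})=k\,\theta_u^n(\{u\leq\phi-k\})\to0.
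\]
If $u\leq v$, then \eqref{eq:E} for $u_k,v_k$ gives
\[
\int_{\{v>\phi-k\}}(v-u_k)\,\theta_v^n\leq E(v_k)-E(u_k)\leq\int_X(v-u)\,\theta_u^n+\epsilon_k,
\]
and we let $k\to\infty$.

In general, $w_k=u_k\land v$ lies between $v-k$ and $v$, so $w_k\in\E^1$. By the first part and (P2),
\[
E(v)-E(w_k)\leq\int_X(v-w_k)\,\theta_{w_k}^n\leq\int_X(\phi-u_k)\,\theta_{u_k}^n\leq\int_X(\phi-u)\,\theta_u^n+\epsilon_k.
\]
By (P4), $w_k$ decreases to an element of $\E^1$, which is $u\land v$.
\end{proof}

\section{One-sided distances}\label{sec:delta}

\begin{definition}
For $u,v\in\E^1$, let
\[
m(u,v)\coloneqq\theta_{u\land v}^n(\{u\land v<v\}),\qquad
\delta_p(u,v)\coloneqq\left(\int_0^\infty pt^{p-1}\,m(u+t,v)\dt\right)^{1/p}\in[0,\infty].
\]
\end{definition}
The integrand is measurable by the next lemma. Both quantities are unchanged when the same constant is added to $u$ and $v$. When $u$ and $v$ are fixed, we write
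\[
P_t\coloneqq(u+t)\land v,\qquad t\geq0.
\]
If $u\in\Ep$, then (P2), the bound $v\leq\phi+C$ and dominated convergence give
\begin{equation}\label{eq:tail}
F_p(P_T,v)\leq\int_X\max\{v-u-T,0\}^p\,\theta_u^n\to0\qquad\text{as }T\to\infty.
\end{equation}

\begin{lemma}\label{lma:delta1}
Let $u,v\in\E^1$. The function $t\mapsto m(u+t,v)$ is decreasing, and
\begin{align}
\delta_1(u,v)&=E(v)-E(u\land v),\label{eq:delta1}\\
\delta_p(u,v)^p&=p(p-1)\int_0^\infty t^{p-2}\,\delta_1(u+t,v)\dt\qquad(p>1).\label{eq:deltap}
\end{align}
\end{lemma}
\begin{proof}
For $s<t$, we have $0\leq P_t-P_s\leq t-s$. This difference vanishes on $\{P_s=v\}$. It equals $t-s$ on $\{P_t=u+t\}$, hence $\theta_{P_t}^n$-almost everywhere on $\{P_t<v\}$ by (P2). So \eqref{eq:E} yields
\[
(t-s)\,m(u+t,v)\leq E(P_t)-E(P_s)\leq(t-s)\,m(u+s,v).
\]
This proves the monotonicity, and Riemann sums give $E(P_T)-E(P_0)=\int_0^Tm(u+t,v)\dt$. By \eqref{eq:E} and \eqref{eq:tail}, $E(P_T)\to E(v)$, whence \eqref{eq:delta1}. Finally, $\delta_1(u+t,v)=\int_t^\infty m(u+r,v)\,\mathrm{d}r$, so \eqref{eq:deltap} follows from Tonelli's theorem.
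\end{proof}

\begin{proposition}\label{prop:delta}
Let $u,v,w\in\E^1$.
\begin{enumerate}
\item If $v\leq w$, then $\delta_p(u,v)\leq\delta_p(u,w)$.
\item $\delta_p(u,w)\leq\delta_p(u,v)+\delta_p(v,w)$.
\item If $u\leq v$, then $G_p(u,v)\leq\delta_p(u,v)^p\leq F_p(u,v)\leq2^{n+p}\delta_p(u,v)^p$.
\item $\delta_p(u,v)=\delta_p(u\land v,v)$, and this number is zero if and only if $v\leq u$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since $u\land v=(u\land w)\land v$, (P2) gives
\[
m(u,v)\leq\theta_{u\land w}^n(\{u\land w<v\})\leq m(u,w).
\]
Replace $u$ by $u+t$ and integrate.

(2) For $p=1$, use \eqref{eq:delta1}, the monotonicity of $E$, and (1):
\[
\delta_1(u,w)\leq E(w)-E(u\land v\land w)=\delta_1(u,v\land w)+\delta_1(v,w)\leq\delta_1(u,v)+\delta_1(v,w).
\]
Let $p>1$. We may assume that the right-hand side of (2) is finite. Choose real numbers $A>\delta_p(u,v)$ and $B>\delta_p(v,w)$, and put $a=A/(A+B)$, $b=B/(A+B)$. The case $p=1$, applied to the triple $u+t$, $v+bt$, $w$, reads
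\[
\delta_1(u+t,w)\leq\delta_1(u+at,v)+\delta_1(v+bt,w).
\]
Inserting this in \eqref{eq:deltap} and changing variables, we obtain
\[
\delta_p(u,w)^p\leq a^{1-p}A^p+b^{1-p}B^p=(A+B)^p.
\]

(3) By (P1) and (P2),
\[
\theta_v^n(\{u+t<v\})\leq\theta_v^n(\{P_t<v\})\leq m(u+t,v)\leq\theta_u^n(\{u+t<v\}).
\]
Integration against $pt^{p-1}\dt$ gives the first two inequalities. For the third, let $h=(u+v)/2$. Multilinearity gives $\theta_u^n\leq2^n\theta_h^n$, so by (1),
\[
F_p(u,v)\leq2^{n+p}G_p(u,h)\leq2^{n+p}\delta_p(u,h)^p\leq2^{n+p}\delta_p(u,v)^p.
\]

(4) For $t\geq0$, replacing $u$ by $u\land v$ does not change $P_t$. This proves the equality. If $v\leq u$, then $P_t=v$ and $\delta_p(u,v)=0$. Conversely, if $\delta_p(u,v)=0$, then $F_p(u\land v,v)=0$ by (3), and $v\leq u\land v$ by (P1).
\end{proof}

\begin{corollary}\label{cor:Ep}
Let $u\in\E^1$ and $v\in\Ep$. Then $u\in\Ep$ if and only if $\delta_p(u,v)<\infty$. In particular, $u\geq v$ implies $u\in\Ep$, and $\Ep$ is stable under $\land$.
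\end{corollary}
\begin{proof}
Choose $C$ with $u,v\leq\phi+C$. By Proposition~\ref{prop:delta}(3), $\delta_p(v,\phi+C)$ is finite, and $\delta_p(u,\phi+C)$ is finite exactly when $u\in\Ep$. The equivalence now follows from
\[
\delta_p(u,v)\leq\delta_p(u,\phi+C)\leq\delta_p(u,v)+\delta_p(v,\phi+C).
\]
The last two assertions follow from it and Proposition~\ref{prop:delta}(4).
\end{proof}

\section{Metric on \texorpdfstring{$\mathcal{E}^p$}{Ep} spaces}\label{sec:metric}

\subsection{Lengths of chains}

\begin{proposition}\label{prop:chain}
If $u\leq v$ in $\Ep$, then $d_p(u,v)=\delta_p(u,v)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:delta}(2) and (3), every chain from $u$ to $v$ has length at least $\delta_p(u,v)$. This number is finite by Corollary~\ref{cor:Ep}. We construct chains of small mesh that nearly attain it.

\textbf{Step 1}. A path. Fix $T,\epsilon>0$. For $s\in[0,1]$ and $t\in[0,T]$, define
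\[
g_{s,t}\coloneqq P_t-(1-s)t-\epsilon t^2,\qquad
h_{s,t}\coloneqq\max_{t\leq t'\leq T}g_{s,t'},\qquad
u_s\coloneqq h_{s,0}.
\]
Since $u\leq P_t\leq u+t$, these functions equal $-\infty$ exactly on $S=\{u=-\infty\}$. For $x\notin S$, the function $t\mapsto P_t(x)$ is increasing and $1$-Lipschitz. It is also concave, because a convex combination of $P_t$ and $P_{t'}$ is a candidate for the envelope at the corresponding intermediate parameter.

By the Lipschitz bound, $h_{s,t}$ is a uniform limit of finite maxima of the $g_{s,t'}$. So it is $\theta$-psh, and it belongs to $\E^1$. The path $u_s$ increases with $s$, and
\begin{equation}\label{eq:ends}
u_0=u,\qquad P_T-\epsilon T^2\leq u_1\leq P_T\leq v.
\end{equation}
By Corollary~\ref{cor:Ep}, $u_s$ and $P_T$ lie in $\Ep$.

For $x\notin S$, the strictly concave function $t\mapsto g_{s,t}(x)$ attains its maximum on $[0,T]$ at a unique point $\tau_s(x)$. Set $\tau_s=0$ on $S$. As $g_{s,t}+\epsilon t^2$ is concave in $t$, we have $g_{s,t}\leq u_s-\epsilon(t-\tau_s)^2$. Hence, for $0\leq r\leq1-s$,
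\begin{equation}\label{eq:taylor}
u_{s+r}=\max_{0\leq t\leq T}\,(g_{s,t}+rt)\leq u_s+r\tau_s+\frac{r^2}{4\epsilon}.
\end{equation}

\textbf{Step 2}. Its speed. Fix $s\in[0,1]$ and $t\in[0,T]$. By strict concavity,
\[
U\coloneqq\{\tau_s>t\}=\{g_{s,t}<h_{s,t}\}.
\]
This set is Borel and plurifine open, and $u_s=h_{s,t}$ on it. Furthermore, $U\subseteq\{P_t<v\}$. Indeed, at a point where $P_t=v$, we have $P_{t'}=P_t$, and so $g_{s,t'}\leq g_{s,t}$, for all $t'\geq t$. Since $g_{s,t}$ and $P_t$ differ by a constant, locality and (P1) give
\[
\theta_{u_s}^n(U)=\theta_{h_{s,t}}^n(U)\leq\theta_{g_{s,t}}^n(U)=\theta_{P_t}^n(U)\leq m(u+t,v).
\]
Integrating against $pt^{p-1}\dt$, we get
\begin{equation}\label{eq:speed}
\int_X\tau_s^p\,\theta_{u_s}^n\leq\delta_p(u,v)^p.
\end{equation}

\textbf{Step 3}. The chain. By \eqref{eq:taylor}, \eqref{eq:speed} and Minkowski's inequality,
\[
F_p(u_{j/N},u_{(j+1)/N})^{1/p}\leq\frac{\delta_p(u,v)}N+\frac{V^{1/p}}{4\epsilon N^2},\qquad0\leq j<N.
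\]
In view of \eqref{eq:ends}, the chain $u=u_0\leq u_{1/N}\leq\dots\leq u_1\leq P_T\leq v$ has length at most
\[
\delta_p(u,v)+\frac{V^{1/p}}{4\epsilon N}+V^{1/p}\epsilon T^2+F_p(P_T,v)^{1/p}.
\]
Choose $T$ large using \eqref{eq:tail}, then $\epsilon$ small, then $N$ large. This makes the last three terms and the mesh as small as we wish.
\end{proof}

\subsection{The metric axioms}
By Corollary~\ref{cor:Ep}, definition \eqref{eq:pyth} makes sense. Propositions~\ref{prop:chain} and~\ref{prop:delta}(4) turn it into
\begin{equation}\label{eq:dp}
d_p(u,v)^p=\delta_p(u,v)^p+\delta_p(v,u)^p,\qquad u,v\in\Ep.
\end{equation}
Together with Lemma~\ref{lma:delta1} and Proposition~\ref{prop:delta}(3), this proves Theorem~\ref{thm:formula}.

\begin{proposition}\label{prop:metric}
The function $d_p$ is a metric on $\Ep$, and it satisfies \eqref{eq:roof}.
\end{proposition}
\begin{proof}
By \eqref{eq:dp}, $d_p$ is finite and symmetric. By Proposition~\ref{prop:delta}(4), it vanishes exactly on the diagonal. The triangle inequality follows from Proposition~\ref{prop:delta}(2) and Minkowski's inequality in $\mathbb R^2$. Finally, parts (4) and (1) of that proposition give
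\[
\delta_p(u\land w,v\land w)=\delta_p(u\land v\land w,v\land w)=\delta_p(u,v\land w)\leq\delta_p(u,v).
\]
The same holds with $u$ and $v$ exchanged, and \eqref{eq:roof} follows.
\end{proof}

\subsection{Completeness}
We first recall the counterpart of (P4) for increasing sequences.

\begin{lemma}\label{lma:inc}
If $v_j\in\E^1$ increases and $E(v_j)$ is bounded, then $v=\sup^*_jv_j\in\E^1$ and $E(v_j)\to E(v)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:delta}(3) and \eqref{eq:delta1}, the integrals $\int_X(v_j-v_1)\,\theta_{v_1}^n$ are bounded. As $V>0$, the set $\{\sup_jv_j<\infty\}$ is not pluripolar. Suppose that $M_j=\sup_Xv_j$ is unbounded. After passing to a subsequence, $M_j\geq2^j$. Then $\sum_{j\geq1}2^{-j}(v_j-M_j)$ converges in $L^1$ to a $\theta$-psh function which is $-\infty$ on that set, a contradiction. So $v_j\leq\phi+C$ with $C$ independent of $j$, and $v\in\E^1$.

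For $t>0$, put $z_j=(v_j+t)\land v$. Since $z_j\geq z_1$ and $z_j\geq v_j$, inequality \eqref{eq:E} gives
\[
0\leq E(v)-E(v_j)\leq E(v)-E(z_1)+\int_X\min\{t,v-v_j\}\,\theta_{v_j}^n.
\]
The integral tends to $0$ as $j\to\infty$ by (P3). The term $E(v)-E(z_1)$ tends to $0$ as $t\to\infty$ by \eqref{eq:E} and \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:Ep} and Proposition~\ref{prop:metric}, only completeness remains. Let $(u_j)$ be a Cauchy sequence in $\Ep$.

\textbf{Step 1}. The case $p=1$. Passing to a subsequence, assume $d_1(u_k,u_{k+1})\leq2^{-k}$. For $k\geq j$, let $v_{j,k}=u_j\land\dots\land u_k$. By Proposition~\ref{prop:delta}(1),
\[
E(v_{j,k})-E(v_{j,k+1})=\delta_1(u_{k+1},v_{j,k})\leq\delta_1(u_{k+1},u_k)\leq2^{-k}.
\]
By (P4), as $k\to\infty$ the functions $v_{j,k}$ decrease to some $v_j\in\E^1$, and
\[
d_1(v_j,u_j)=E(u_j)-E(v_j)\leq2^{1-j}.
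\]
The sequence $v_j$ increases, and $E(v_j)-E(v_1)=d_1(v_1,v_j)$ is bounded. By Lemma~\ref{lma:inc}, $v_j$ converges for $d_1$. Hence so does $u_j$.

\textbf{Step 2}. The case $p>1$. Split the integral defining $\delta_1$ at $t=\epsilon$. Since $m\leq V$, we get
\[
\delta_1\leq\epsilon V+\epsilon^{1-p}\delta_p^p\qquad\text{for all }\epsilon>0.
\]
So $(u_j)$ is Cauchy for $d_1$, and it has a $d_1$-limit $u\in\E^1$. By Proposition~\ref{prop:delta}(2), the function $(v,w)\mapsto\delta_1(v+t,w)$ is $d_1$-continuous for each $t$. Fatou's lemma in \eqref{eq:deltap} now gives
\[
\delta_p(u,u_j)^p+\delta_p(u_j,u)^p\leq\liminf_{k\to\infty}d_p(u_k,u_j)^p.
\]
The right-hand side is finite, so $u\in\Ep$ by Corollary~\ref{cor:Ep}. It tends to $0$ as $j\to\infty$, so $d_p(u_j,u)\to0$.

Finally, for any $w\in\Ep$, the set $\{v\in\Ep:v\geq w\}=\{v\in\Ep:v\land w=w\}$ is closed by \eqref{eq:roof}. It is therefore complete.
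\end{proof}

\subsection{Relation with the literature}\label{subsec:lit}

\subsubsection{Sources of the ideas}
The chain definition of $d_p$ and the notion of a rooftop metric space are due to Xia \cite{Xia19}. The Pythagorean formula, the energy formula for $d_1$, the midpoint argument in Proposition~\ref{prop:delta}(3), and the two monotone sequences in the completeness proof are due to Darvas \cite{Dar15,Dar17}. Our treatment of $p=1$ follows the outline of \cite{DDNL18b,Tru22}, with the contraction property deduced from the monotonicity of $m$.

The envelopes $P_t$ are Legendre dual to the weak geodesic from $u$ to $v$; see \cite{RWN14,DR16}. For sufficiently regular endpoints, their contact sets are used to compute the distribution of the geodesic speed in \cite{Dar15} and \cite[Section~2]{Gup25}. This suggested the definition of $\delta_p$. The path in Proposition~\ref{prop:chain} is the inverse Legendre transform with an added quadratic term, which is the Moreau--Yosida regularization of convex analysis. Recovering a spectral distribution from the energies of truncations is an idea of Chen--Maclean \cite{CM15}; see also \cite{Ino22} for non-Archimedean potentials. The weights $a,b$ in Proposition~\ref{prop:delta}(2) are those of the classical convexity proof of Minkowski's inequality.

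What we add is the use of \eqref{eq:deltap} to prove the triangle inequality and completeness, and the identification with the chain metric in Proposition~\ref{prop:chain}. The closest earlier completeness theorem for $p>1$ is that of \cite{Gup25}, for minimal and analytic singularity types. That paper also treats metric geodesics and uniform convexity, which we do not discuss.

\subsubsection{Maxima}
In \cite[Section~6.2]{Xia19}, the triangle inequality is deduced from the assertion that $d_p(w\lor u,w\lor v)\leq d_p(u,v)$ for $u\leq v$. Only the case $u\leq w\leq v$ is needed there. That case is true: Proposition~\ref{prop:delta} gives $\delta_p(w,v)\leq\delta_p(w,u)+\delta_p(u,v)=\delta_p(u,v)$. For general $w$ the assertion fails, which is a further reason to avoid it.

\begin{example}
Take $X=\mathbb P^1$ with the Fubini--Study form of mass $1$, and $\phi=0$. Put $x=\log|z|^2$. Identify a convex function $f(x)$ with slopes in $[0,1]$ with the potential $f(x)-\log(1+e^x)$. For bounded potentials $f\leq g$, we have $d_1(f,g)=E(g)-E(f)=\frac12\int_{\mathbb R}(g-f)(f''+g'')$. Let
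\[
u=\max\Big\{0,\frac{x+1}2,x+\frac12\Big\},\qquad v=\max\{0,x+1\},\qquad w=\max\{0,x\}+\frac12.
\]
Then $u\leq v$, $w\lor u=w$ and $w\lor v=\max\{\frac12,x+1\}$. One finds $d_1(u,v)=\frac18$, whereas $d_1(w\lor u,w\lor v)=\frac14$.
\end{example}

\end{document}
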